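# A short proof of Kim's Hao–Ng theorem for coactions of Hopf C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that reduced crossed products by coactions of Hopf C\*-algebras commute with the Cuntz–Pimsner construction, under an invariance hypothesis and a covariance hypothesis. We give a short proof of this theorem, including the constructions needed to state it, by taking slices of Hilbert space operators. The method also shows that both hypotheses can be dropped for injective coactions. An example shows that covariance cannot be dropped in general.

## 1. Results

### Setting

Square brackets denote closed linear span, and tensor products of C\*-algebras are minimal. Let $(X,A)$ be a nondegenerate C\*-correspondence with left action $\varphi$. Put
$$I=\ker\varphi,\qquad J_X=\{a\in A:\varphi(a)\in\mathcal K(X),\ aI=0\}.$$
A representation $(\psi,\pi)$ of $(X,A)$ induces a homomorphism $\psi^{(1)}:\theta_{\xi,\eta}\mapsto\psi(\xi)\psi(\eta)^*$ on $\mathcal K(X)$, which is injective if $\pi$ is. The representation is *covariant* if $\pi=\psi^{(1)}\circ\varphi$ on $J_X$. The universal covariant representation is injective and generates $\mathcal O_X$ [Kat, §§2–4], so we regard $A$ and $X$ as subspaces of $\mathcal O_X$.

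Let $V$ be a well-behaved multiplicative unitary on $H\otimes H$, and put
$$S=[(\omega\otimes\mathrm{id})(V):\omega\in\mathcal L(H)_*],\qquad \widehat S=[(\mathrm{id}\otimes\omega)(V):\omega\in\mathcal L(H)_*].$$
We use only that $S$ and $\widehat S$ are nondegenerate C\*-algebras on $H$, and that $\Delta(s)=V(s\otimes1)V^*$ is a nondegenerate homomorphism $S\to M(S\otimes S)$.

Write $M(X\otimes S)=\mathcal L(A\otimes S,X\otimes S)$. A *coaction* of $S$ on $(X,A)$ [Kim, Definition 3.1] consists of a linear map $\sigma:X\to M(X\otimes S)$ and a homomorphism $\delta:A\to M(A\otimes S)$. They must preserve inner products and module actions, and satisfy
$$[\delta(A)(1\otimes S)]=A\otimes S,\qquad [\sigma(X)(A\otimes S)]=X\otimes S=[(1\otimes S)\sigma(X)],$$
$$(\tau\otimes\mathrm{id})\tau=(\mathrm{id}\otimes\Delta)\tau\qquad(\tau=\sigma,\delta).$$
Injectivity of $\delta$ is not required. The ideal $J_X$ is *weakly invariant* if $\delta(J_X)(1\otimes S)\subseteq J_X\otimes S$.

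Let $\mathbb K=\mathcal K(H)$. Using the inclusion $S\subseteq M(\mathbb K)$, define the reduced crossed products
$$B=A\rtimes_\delta\widehat S=[\delta(A)(1\otimes\widehat S)]\subseteq M(A\otimes\mathbb K),$$
$$Y=X\rtimes_\sigma\widehat S=[\sigma(X)(1\otimes\widehat S)]\subseteq M(X\otimes\mathbb K).$$

**Theorem A (Kim).** *Let $(\sigma,\delta)$ be a coaction of $S$ on $(X,A)$ such that $J_X$ is weakly invariant.*

1. *The pair $(\sigma,\delta)$ extends to a coaction $\zeta$ of $S$ on $\mathcal O_X$. The space $Y$ is a nondegenerate correspondence over $B$, and*
$$\sigma(\xi)(1\otimes x)\mapsto\zeta(\xi)(1\otimes x),\qquad \delta(a)(1\otimes x)\mapsto\zeta(a)(1\otimes x)$$
*define an injective representation $j$ of $(Y,B)$ in $\mathcal O_X\rtimes_\zeta\widehat S$.*
2. *If $j$ is covariant, its integrated form is an isomorphism*
$$\mathcal O_{X\rtimes_\sigma\widehat S}\;\cong\;\mathcal O_X\rtimes_\zeta\widehat S.$$
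3. *The representation $j$ is covariant if and only if $J_Y(I\otimes1)=0$.*

Part 2 is Kim's main theorem [Kim, Theorem 5.10]. Part 1 collects what is needed to state it [Kim, 3.7, 4.3, 5.4]. Part 3 is Kim's criterion [Kim, Theorem 5.7(iii)].

**Theorem B.** *Let $(\sigma,\delta)$ be any coaction of $S$ on $(X,A)$ with $\delta$ injective. Then the conclusions of Theorem A hold without assuming weak invariance, and $j$ is covariant. Hence $\mathcal O_{X\rtimes_\sigma\widehat S}\cong\mathcal O_X\rtimes_\zeta\widehat S$.*

### Previous results

Hao and Ng [HN] proved the isomorphism for actions of amenable groups. It was extended to exact discrete groups in [BKQR] and to all discrete groups by Katsoulis [Kts]. Group coactions were studied by Kaliszewski, Quigg and Robertson [KQR].

Actions of arbitrary locally compact groups were treated by Dor-On and Thompson [DT] and by Mukohara and Suzuki [MS, Theorem 6.1]. Paraskevas [Par] extended this to product systems. The proof in [MS] is the simplest known for group actions. It combines gauge-invariant uniqueness with the facts that reduced crossed products preserve equivariant embeddings and essential invariant ideals. It does not cover Hopf C\*-algebra coactions.

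In the generality of Theorem A, the only proof I know of is Kim's. It rests on relative multiplier correspondences, their strict topologies and their extension theorems [DKQ, Appendix A]. These are used to construct $\zeta$, to construct $j$, to obtain the gauge action, and to prove surjectivity by an induction involving multipliers of $\mathcal O_Y$.

### What is new

Like Kim and Mukohara–Suzuki, we finish with gauge-invariant uniqueness. The simplification lies in everything before that step.

- All objects in Theorem A act on one Hilbert space, where $j$ is an inclusion. Relative multipliers and their topologies are not needed.
- One short lemma on slices gives both the existence of $\zeta$ and the covariance criterion.
- One commutation relation shows at once that $Y$ is a correspondence, identifies $\mathcal K(Y)$, and proves surjectivity.
- For group actions, slicing replaces the theorem on essential ideals used in [MS]. See the remark in §4.

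No result of [Kim] is used. Gauge-invariant uniqueness is proved in the appendix, so Theorem A depends only on the basic facts recalled above. To my knowledge, Theorem B and the example in §5 are also new.

Slices were used to compute the Katsura ideal of a tensor product in [KQR, Lemma 2.6]. The commutation argument in Step 2 is that of Baaj and Skandalis [BS, Lemma 7.2], adapted to modules by Bui [Bui].

## 2. Passing to operators

Represent $\mathcal O=\mathcal O_X$ faithfully and nondegenerately on a Hilbert space $E$, with the gauge action implemented by unitaries $u_z$, $z\in\mathbb T$. A regular representation for the gauge action will do. Since $X$ is nondegenerate, $A$ acts nondegenerately on $E$.

Left multiplication identifies $K:=[XX^*]$ with $\mathcal K(X)$. Covariance in $\mathcal O$ therefore reads
$$a\in A,\quad k\in K,\quad (a-k)X=0,\quad aI=0\qquad\Longrightarrow\qquad a=k.\tag{1}$$
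Also $KI=0$, because $X^*I=(IX)^*=0$.

**Multipliers.** Let $C$ be a nondegenerate C\*-algebra on a Hilbert space $H'$. A multiplier $m\in M(X\otimes C)$ acts on $E\otimes H'$ by $cv\mapsto m(c)v$, for $c\in A\otimes C$. The identity $m(c)^*n(c')=c^*\langle m,n\rangle c'$ shows that this operator is well defined and bounded, and that $m^*n=\langle m,n\rangle$. The module actions become operator products.

The extension of a nondegenerate homomorphism $(\psi,\pi)$ to multipliers is determined by
$$\psi(m)\pi(c)=\psi(mc).\tag{2}$$
Hence passing from $M(X\otimes S)$ to $M(X\otimes\mathbb K)$ does not change the operator $m$. Likewise $(\mathrm{id}\otimes\Delta)(m)=V_{23}m_{12}V_{23}^*$ in leg notation.

Thus $(\sigma,\delta)$ is a representation of $(X,A)$ on $E\otimes H$, and $B$ and $Y$ are spaces of operators on $E\otimes H$. Write $S_2=1\otimes S$ and $\widehat S_2=1\otimes\widehat S$. Taking adjoints and using $X=[XA]$, the density axioms give
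$$[\delta(A)S_2]=A\otimes S=[S_2\delta(A)],\qquad[\sigma(X)S_2]=X\otimes S=[S_2\sigma(X)].\tag{3}$$

**Slices.** For $T\in\mathcal L(E\otimes H)$ and $\omega\in\mathcal L(H)_*$, put $T_\omega=(\mathrm{id}\otimes\omega)(T)$. These slices determine $T$. For a closed subspace $Z\subseteq\mathcal O$, let
$$F(Z)=\{T: T_\omega\in Z\text{ for all }\omega\}.$$
This is a closed bimodule over $1\otimes\mathcal L(H)$. It contains every $T$ with $S_2TS_2\subseteq Z\otimes S$, because the functionals $\omega(s\,\cdot\,t)$ with $s,t\in S$ span a dense subspace of $\mathcal L(H)_*$. So (3) gives
$$\delta(A),\,B\subseteq F(A),\qquad Y\subseteq F(X),\qquad[\sigma(X)\sigma(X)^*]\subseteq F(K).\tag{4}$$
If $T\sigma(X)=0$, then $T(X\otimes S)=0$ by (3), and so $T(X\otimes1)=0$. That is,
$$T\sigma(X)=0\quad\Longrightarrow\quad T_\omega X=0\ \text{ for all }\omega.\tag{5}$$

## 3. Proof of Theorem A

**Lemma 1.** *Let $b\in F(A)$ and $k\in F(K)$ satisfy $(b-k)\sigma(X)=0$. Then $b=k$ if and only if $b(I\otimes1)=0$.*

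*Proof.* By (5), $(b_\omega-k_\omega)X=0$ for all $\omega$. If $b(I\otimes1)=0$, then $b_\omega I=0$, so $b_\omega=k_\omega$ by (1). Conversely, $k(I\otimes1)=0$ because $k_\omega I\subseteq KI=0$. ∎

**Step 1: the coaction $\zeta$.** Since $J_XI=0$, weak invariance implies
$$\delta(J_X)(I\otimes1)=0.\tag{6}$$
This is our only use of weak invariance. For $a\in J_X$, apply Lemma 1 to $b=\delta(a)$ and $k=\sigma^{(1)}(\varphi(a))$, as (4) allows. It shows that $(\sigma,\delta)$ is covariant. Let $\zeta:\mathcal O\to\mathcal L(E\otimes H)$ be its integrated form.

Call a closed subspace $Z\subseteq\mathcal O$ *invariant* if
$$[\zeta(Z)S_2]=Z\otimes S=[S_2\zeta(Z)].$$
Invariance passes to adjoints and to closed spans of families. It also passes to products, since
$$[\zeta(ZW)S_2]=[\zeta(Z)S_2(W\otimes1)]=[ZW]\otimes S,$$
and similarly on the other side. By (3), $A$ and $X$ are invariant. Hence so are $K$ and $\mathcal O$.

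Invariance of $\mathcal O$ shows that $\zeta$ maps nondegenerately into $M(\mathcal O\otimes S)$ and satisfies the density axiom. By (2), $\zeta\otimes\mathrm{id}$ agrees with $\sigma\otimes\mathrm{id}$ on $\sigma(X)$ and with $\delta\otimes\mathrm{id}$ on $\delta(A)$. So the identity
$$(\zeta\otimes\mathrm{id})(\zeta(c))=V_{23}\,\zeta(c)_{12}\,V_{23}^*\tag{7}$$
holds for $c\in A\cup X$. Both sides are homomorphisms in $c$, so it holds on $\mathcal O$. Thus $\zeta$ is a coaction.

**Step 2: crossed products of subspaces.** Let $Z$ be invariant. Multiply (7) on the left by $S_3=1\otimes1\otimes S$ and on the right by $V_{23}$, and let $c$ run over $Z$. This gives
$$[(\zeta(Z)\otimes S)V_{23}]=[S_3V_{23}\,\zeta(Z)_{12}].$$
The slices $(\mathrm{id}\otimes\omega)((1\otimes s)V)$ have closed span $\widehat S$. Slicing the third leg therefore yields
$$Z^\rtimes:=[\zeta(Z)\widehat S_2]=[\widehat S_2\zeta(Z)].\tag{8}$$
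Since $\widehat S$ is a C\*-algebra, it follows that for invariant $Z$ and $W$,
$$(Z^*)^\rtimes=(Z^\rtimes)^*,\qquad[ZW]^\rtimes=[Z^\rtimes W^\rtimes].$$
The operation $Z\mapsto Z^\rtimes$ also preserves inclusions and closed spans.

So the relations between $A$ and $X$ pass to $B=A^\rtimes$ and $Y=X^\rtimes$. The space $B$ is a C\*-algebra, and
$$[BY]=Y=[YB],\qquad Y^*Y\subseteq B,\qquad[YY^*]=K^\rtimes.$$
Since $A$ and $X$ generate $\mathcal O$, the spaces $B$ and $Y$ generate $\mathcal O^\rtimes=\mathcal O\rtimes_\zeta\widehat S$. The map $j$ is the inclusion. This proves part 1.

**Step 3: the isomorphism.** Suppose $j$ is covariant. Its integrated form is surjective by Step 2. Conjugation by $u_z\otimes1$ acts on each slice as the gauge action. By (4), it fixes $B$ pointwise and multiplies elements of $Y$ by $z$. Gauge-invariant uniqueness (see the appendix) gives injectivity. This proves part 2.

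**Step 4: the criterion.** Let $b\in J_Y$, and let $k\in[YY^*]$ be the element with $(b-k)Y=0$. Covariance of $j$ means that $b=k$ for every such $b$. By (4), $b\in F(A)$ and $k\in K^\rtimes\subseteq F(K)$. Also $(b-k)\sigma(X)=0$, since $\widehat S$ is nondegenerate. Lemma 1 now gives part 3. ∎

Kim's two sufficient conditions for covariance follow at once. If $\varphi$ is injective, then $I=0$. If $J_Y=[\widehat S_2\delta(J_X)\widehat S_2]$, then $J_Y(I\otimes1)=0$ by (6).

## 4. Proof of Theorem B

The next lemma is a version of the principle that subinvariant projections are invariant; compare [KV, Lemma 6.4]. It uses only §2.

**Lemma 2.** *Suppose $\delta$ is injective. If $b\in M(A\otimes\mathbb K)$ and $b\,\delta(I)=0$, then $b(I\otimes1)=0$.*

*Proof.* Let $\Theta=\delta\otimes\mathrm{id}$, a faithful representation of $M(A\otimes\mathbb K)$ on $E\otimes H\otimes H$. The third-leg slices of $\Theta(m)$ are the operators $\delta(m_\omega)$. Put $L=[\delta(I)(E\otimes H)]$. The coaction identity gives
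$$[\Theta(\delta(I))(E\otimes H\otimes H)]=V_{23}(L\otimes H).\tag{9}$$

For $c\in I$ we have $\delta(c)\sigma(X)=0$, so $\delta(c)_\omega\in I$ by (4) and (5). Thus every third-leg slice of $\Theta(\delta(c))$ has range in $L$. By (9), $V_{23}(L\otimes H)\subseteq L\otimes H$.

Slicing this inclusion gives $\widehat S_2L\subseteq L$. Since $\widehat S$ is self-adjoint, it contains the slices $(\mathrm{id}\otimes\omega)(V^*)$. Hence $V_{23}^*$ also preserves $L\otimes H$, and the space in (9) equals $L\otimes H$.

If $b\,\delta(I)=0$, then $\Theta(b)$ vanishes on this space. Therefore $\Theta(b(I\otimes1))=\Theta(b)(\delta(I)\otimes1)=0$, and faithfulness of $\Theta$ finishes the proof. ∎

*Proof of Theorem B.* Since $\delta(J_X)\delta(I)=0$, Lemma 2 gives (6). So all of §3 applies.

By (8), $\delta(I)\widehat S_2Y\subseteq\delta(I)Y=0$. Thus $\delta(I)\widehat S_2$ lies in the kernel of the left action of $B$ on $Y$, and $J_Y$ annihilates it. As $\widehat S$ is nondegenerate, $J_Y\delta(I)=0$. Lemma 2 gives $J_Y(I\otimes1)=0$, so $j$ is covariant by Step 4. ∎

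**Remark (group actions).** For an action of a locally compact group $G$, neither Lemma 2 nor nondegeneracy of $X$ is needed. Here is the whole argument in that case.

Let $\beta$ be the induced action on $\mathcal O$. Let $\zeta(c)$ be multiplication by $g\mapsto\beta_{g^{-1}}(c)$ on $L^2(G,E)$. For a closed $G$-invariant subspace $Z$, put $Z\rtimes_rG=[\zeta(Z)(1\otimes C_r^*(G))]$. Its slices lie in $Z$. An operator annihilating $Z\rtimes_rG$ on the left also annihilates $[\zeta(Z)(1\otimes C_0(G))]=C_0(G,Z)$, and hence $Z\otimes1$.

Now take $b\in J_{X\rtimes_rG}$ and $k\in K\rtimes_rG$ with $(b-k)(X\rtimes_rG)=0$. We also have $b(I\rtimes_rG)=0$. So $(b_\omega-k_\omega)X=0$ and $b_\omega I=0$, and (1) gives $b=k$. The inclusion of $(X\rtimes_rG,A\rtimes_rG)$ is therefore covariant. It generates $\mathcal O_X\rtimes_rG$, and Step 3 gives $\mathcal O_{X\rtimes_rG}\cong\mathcal O_X\rtimes_rG$.

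## 5. Covariance can fail for non-injective coactions

Let $\Gamma=\mathbb F_2$ and $H=\ell^2(\Gamma)$. Let $p_g$ be the coordinate projections, $\lambda$ the left regular representation, and $V=\sum_g p_g\otimes\lambda_g$. Then $S=C_r^*(\Gamma)$ and $\widehat S=c_0(\Gamma)$. Write $w_g$ for the canonical unitaries of $C^*(\Gamma)$.

Inside $D=C^*(\Gamma)\oplus M_2(S)$, take
$$A=\{a\oplus\operatorname{diag}(\lambda(a),s):a\in C^*(\Gamma),\ s\in S\},\qquad X=0\oplus Se_{12}.$$
Under $A\cong C^*(\Gamma)\oplus S$ we have $I=\ker\lambda\oplus S$. The algebra $C^*(\mathbb F_2)$ is primitive [Choi], so its nonzero ideal $\ker\lambda$ is essential. Hence $J_X=0$, which is weakly invariant. The spaces $A$ and $X$ generate $D$, and the unitaries $1\oplus\operatorname{diag}(z,1)$ implement a gauge action. So $\mathcal O_X=D$.

Consider the coaction $\zeta$ on $D$ given on the two summands by
$$w_g\mapsto w_g\otimes\lambda_g,\qquad\lambda_ge_{ij}\mapsto\lambda_ge_{ij}\otimes\lambda_g.$$
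It restricts to a coaction $(\sigma,\delta)$ on $(X,A)$. For $t=w$ or $t=\lambda$, the elements $t_{gh^{-1}}\otimes\lambda_{gh^{-1}}p_h$ form a system of nonzero matrix units indexed by $g,h\in\Gamma$. These identify
$$\mathcal O_X\rtimes_\zeta\widehat S=\mathbb K\oplus M_2(\mathbb K),\qquad B=\{x\oplus\operatorname{diag}(x,y):x,y\in\mathbb K\},\qquad Y=0\oplus\mathbb Ke_{12}.$$

Here $J_Y$ consists of the elements of $B$ with $y=0$. Projection onto the second summand is an injective covariant representation of $(Y,B)$ with a gauge action. So $\mathcal O_Y\cong M_2(\mathbb K)$ is simple, whereas $\mathcal O_X\rtimes_\zeta\widehat S$ is not. Thus covariance cannot be omitted from Theorem A(2), nor injectivity from Theorem B.

Replacing $\lambda_g$ by $w_g$ in the second tensor factor gives a full coaction of $\Gamma$ with the same crossed products. Since $J_X=0$, it satisfies the hypotheses of [KQR, Theorem 4.4] as stated in the arXiv version (see Lemma 2.8 there). That statement, and its consequence in [Kim, Remark 5.6], therefore need an extra hypothesis. By Theorem B it suffices that the full coaction be normal, meaning that its composition with $\mathrm{id}\otimes\lambda$ is injective.

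## Appendix. Gauge-invariant uniqueness

This is Katsura's theorem [Kat, Theorem 6.4]. The proof below condenses the usual induction on cores; see also [Kak]. Nondegeneracy is not used.

**Theorem.** *Let $(\psi,\pi)$ be a covariant representation of a correspondence $(X,A)$ on a Hilbert space, with $\pi$ injective. Suppose there are unitaries $U_z$, $z\in\mathbb T$, commuting with $\pi(A)$ and satisfying $U_z\psi(\xi)U_z^*=z\psi(\xi)$. Then the integrated form is injective on $\mathcal O_X$.*

*Proof.* Its kernel $N$ is gauge invariant, and $N\cap A=0$. Put
$$D_n=[X^mX^{*m}:1\le m\le n],\qquad C_n=A+D_n,\qquad C_0=A.$$
Each $C_n$ is a C\*-algebra, being the sum of a C\*-subalgebra and an ideal. The $C_n$ increase, and their union is dense in the fixed-point algebra of the gauge action. If $N\neq0$, averaging a nonzero positive element over $\mathbb T$ gives a nonzero fixed element of $N$. So it suffices to show that $N\cap C_n=0$ for all $n$.

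Assume $N\cap C_{n-1}=0$, and let $d=a-k\in N$ with $a\in A$ and $k\in D_n$. Then $X^*d^*dX\subseteq N\cap C_{n-1}=0$, so $dX=0$. An approximate unit $(e_i)$ of $K=[XX^*]$ is also one for $D_n$, and $de_i=0$. Hence
$$k=\lim ke_i=\lim ae_i\in K.$$
Since $KI=0$, we get $aI=dI\subseteq N\cap A=0$. Now (1) gives $d=0$. ∎
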